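# Width of the fluctuation region and decay times near an Eckhaus instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak noise of intensity $D$ smears the Eckhaus boundary of the one-dimensional stochastic Swift–Hohenberg equation. In systems of length of order $D^{-1/5}$, the fluctuation region has a width of order $D^{2/5}$, much larger than the single-mode estimate $D^{1/2}$. Inside this region we prove that the time needed to deform the pattern by a fixed small amount, multiplied by $D^{4/5}$, converges in law. The limit is the explosion time of a stochastic phase equation and is independent of the threshold chosen. We also show how metastability and linear growth are recovered on the two sides of the region.

---

Thermal noise has been measured near the onset of convection in liquid crystals and simple fluids [1], and the stochastic Swift–Hohenberg equation [2] is its standard model. Its effect on secondary instabilities is less well understood. Hernández-García, Viñals, Toral and San Miguel [3] argued that noise turns the Eckhaus boundary $q_E$ into a band of wavenumbers in which the decay of a pattern has no linear deterministic stage. From the passage time of the fastest mode they estimated its width as $D^{1/2}$. Similar blurring has since been studied numerically through exit times [4].

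We answer three questions for the model of Ref. [3]: what the law of the decay time is near $q_E$, how wide the band is, and how it joins the stable and unstable ranges.

Several earlier results point toward the answer. Ginzburg criteria and cubic free energies are familiar near spinodals [5]. The phase-slip barrier of a superconducting wire vanishes as $(I_c-I)^{5/4}$, that is, as $(q_E-q)^{5/2}$ [6], so equating it to $D$ already suggests the exponent $2/5$. Activation theory, however, fails when the barrier is comparable to $D$. Without noise, the nonlinear Eckhaus instability was analyzed in Ref. [7]. Düll [8] justified a Cahn–Hilliard phase equation for the Ginzburg–Landau model, and the deterministic version of our limit equation is known to blow up [9]. With noise, an amplitude equation has been justified at the primary instability [10]. Such approximation theorems hold only while the rescaled solution stays bounded. Here we derive the stochastic phase equation, and then control the full equation beyond that range, up to deformations of order one. To our knowledge both steps are new.

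Consider, on a ring of length $L$,

$$\partial_t\psi=-F'(\psi)+\sqrt D\,\xi,\qquad F=\int\Big[\tfrac12(\psi+\psi_{xx})^2-\tfrac\epsilon2\psi^2+\tfrac14\psi^4\Big]dx, \tag{1}$$

where $\xi$ is Gaussian with covariance $2\delta(x-x')\delta(t-t')$. Write the stationary rolls as $U(qx,q)$, with $U(\vartheta,q)$ even and $2\pi$-periodic in $\vartheta$. Let $\omega(q,k)$ be the lowest eigenvalue of the Bloch operator $[1+(q\partial_\vartheta+ik)^2]^2-\epsilon+3U^2$.

We assume a nondegenerate Eckhaus point. This means that $U$ is smooth in $q$ near $q_E$, that at $q_E$ the Bloch operators with $|k|\le q_E/2$ are positive except for the simple zero mode $U_\vartheta$ at $k=0$, and that

$$\omega(q,k)=-a(q-q_E)k^2+bk^4+\dots,\qquad a,b>0 . \tag{2}$$

These conditions hold for every small fixed $\epsilon>0$, by the standard reduction [11]. Put $q=1+\sqrt\epsilon\,Q$, $k=\sqrt\epsilon\,k'$ and $r=1-4Q^2$. For bounded $k'$, the two lowest eigenvalues divided by $\epsilon$ are those of a matrix smooth in $(\sqrt\epsilon,Q,k')$. At $\epsilon=0$ they equal $4k'^2+r\pm(r^2+64Q^2k'^2)^{1/2}$, and at $Q^2=1/12$ their product is $16k'^4$. For large $k'$ the operator is positive because $3U^2\ge0$. With $m_E$ the mean of $U_\vartheta^2$ at $q_E$, one finds $a\simeq24\sqrt{3/\epsilon}$, $b\simeq12/\epsilon$ and $m_E\simeq4\epsilon/9$.

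The initial state is $\psi_i=U(q_ix,q_i)$, with $q_iL/2\pi$ an integer, so $q_i$ is tuned by slightly stretching the ring. The decay time $t_p$ is the first time at which the distance from $\psi$ to the set of translates of $\psi_i$, in the supremum norm, reaches $u_T$. Define

$$\delta=\Big(\frac{a^2D}{m_Eb^3}\Big)^{1/5},\qquad \Delta=\frac ba\,\delta^2=\Big(\frac{D^2}{ab\,m_E^2}\Big)^{1/5},\qquad t_0=\frac1{b\delta^4}. \tag{3}$$

The limit equation, on a ring of length $\ell$, is

$$\partial_\tau\Phi=-\Phi_{XXXX}-(\mu+\Phi_X)\Phi_{XX}+\xi,\qquad \Phi(0)=0 . \tag{4}$$

The operator $\partial_Xe^{-\tau\partial_X^4}$ maps $L^1$ to $H^1$ with norm $O(\tau^{-5/8})$. A contraction argument therefore gives a unique solution in $H^1$ up to an explosion time $T\in(0,\infty]$. If $T<\infty$, then $\|\Phi_X\|_2$ diverges at $T$. Before $T$ the solution depends continuously on the initial data and the stochastic convolution.

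We prove three statements.

**(I)** *Let $D\to0$ with $\delta L\to\ell\in(0,\infty)$ and $(q_i-q_E)/\Delta\to\mu\in\mathbb R$. There is $u_0>0$, depending only on $\epsilon$, such that $t_p/t_0\to T$ in law for every $u_T\in(0,u_0]$.*

**(II)** *For all $\mu$, $\ell$ and $\tau>0$, $\;0<\mathrm{Prob}(T\le\tau)<1$.*

**(III)** *Fix $\ell$ and $0<\eta<1/2$. For large negative $\mu$,*

$$\mathrm{Prob}(T\le\tau)\le(1+\tau)\exp\big(-c|\mu|^{5/2}/\ln^2|\mu|\big). \tag{5}$$

*As $\mu\to+\infty$, with probability tending to one,*

$$(5-\eta)\,\mu^{-2}\ln\mu\le T\le\mu^{-1+\eta}. \tag{6}$$

Thus the probability of decay within an observation time $\tau t_0$ passes from 0 to 1 over a range of wavenumbers of order exactly $\Delta\propto D^{2/5}$. A change of $q_i$ of order $D^{1/2}$ has no effect in the limit. For large $\mu$ the fastest growth rate is $\mu^2/4t_0$, so Eq. (6) shows that a long linear stage appears when $q_i-q_E\gg\Delta$.

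The proof first rewrites Eq. (1) exactly in terms of a phase, and then obtains Eq. (4) before time $T$. To go further we construct a smooth companion of $\psi$ and show that its energy runs away. Below, $\|\cdot\|$ is the supremum norm, $\|\cdot\|_p$ is the $L^p$ norm, and $C,c$ are positive constants independent of $D$.

We begin with the phase, using a variant of the usual modulated-roll ansatz [12]. Fix a small $k_0$. For $|k|\le3k_0$, let $f(\vartheta,q,k)$ be the projection of $U_\vartheta+ikU_q$ on the lowest Bloch eigenspace. Differentiating the roll equation in $q$ shows that $f=U_\vartheta+ikU_q-k^2f_2$, with $f_2$ smooth. Put $m=\langle|f|^2\rangle$ and $d=\omega/k^2$, where brackets denote a mean over one period. Both $m$ and $d$ are even in $k$.

Let $\mathcal B$ be the space of real functions with spectrum in $|k|\le k_0$. For $\phi\in\mathcal B$ set $\theta=q_ix+\phi$. For a symbol $A_1(\vartheta,q,k)$ define

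$$\mathrm{Op}(A_1)e^{ikx}=A_1(\theta,\theta_x,k)e^{ikx}.$$

All symbols are cut off smoothly between $2k_0$ and $3k_0$, so the kernels decay rapidly. The modulated rolls are

$$\Psi(\phi)=U(\theta,\theta_x)+\mathrm{Op}(f_2)\phi_{xx}.$$

We write $\mathcal O(g_1,\dots,g_n)$ for an expression $\int\mathcal K(x,\mathbf r)\prod_jg_j(x-r_j)\,\nu(d\mathbf r)$, with $\mathcal K$ bounded and $\nu$ a finite measure, uniformly in $L$. The kernel may depend on the state, provided that changing the state by $z$ in $\mathcal K$ adds a term $\mathcal O(z,g_1,\dots,g_n)$. These expressions obey Hölder's inequality, and a derivative of $g\in\mathcal B$ is $\mathcal O(g)$.

With $H=F''(\Psi)$, $g\in\mathcal B$, and $A_0$ independent of $\vartheta$,

$$\begin{aligned}
\Psi'g&=\mathrm{Op}(f)g+\mathcal O(\phi_{xx},g),\\
H\,\mathrm{Op}(A_0f)g&=\mathrm{Op}(\omega A_0f)g+\mathcal O(\phi_{xx},g),\\
\mathrm{Op}(A_1)^*\mathrm{Op}(A_2)g&=\mathrm{Op}(\langle A_1A_2^*\rangle)^*g+\mathcal O(\phi_{xx},g),\\
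F'(\Psi)&=-\mathrm{Op}(df)\phi_{xx}+\mathcal O(\phi_{xx},\phi_{xx}).
\end{aligned}\tag{7}$$

The first two identities are the Leibniz rule. The second holds for arbitrary $g$, so its adjoint may be taken.

To prove the last two at a point $x_0$, write $\theta=\theta^0+\theta^1$, where $\theta^0$ is the tangent line at $x_0$ and $\theta^1=\int_{x_0}^x(x-x')\phi_{xx}(x')\,dx'$. Apply Taylor's formula in $s$ to $\theta^0+s\theta^1$. The kernels absorb the polynomial weights. At $s=0$ the third identity is exact, since different harmonics have disjoint spectra. In the fourth, the left side vanishes at $s=0$, and its $s$-derivative there is $\mathrm{Op}(\omega f)\theta^1=-\mathrm{Op}(df)\phi_{xx}$.

Let $0\le\chi\le1$ be a smooth even Fourier cutoff, equal to 1 for $|k|\le k_0/2$ and to 0 for $|k|\ge k_0$. Put $S=\chi\,\mathrm{Op}(f/m)^*$ and decompose

$$\psi=\Psi(\phi)+w,\qquad (1-\chi)\phi=Sw . \tag{8}$$

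We use the abbreviations

$$v=\psi-\psi_i,\qquad p=\theta_x-q_E,\qquad y=(\phi_{xx},w),\qquad |y|=\|\phi_{xx}\|_2+\|w\|_{H^1}.$$

Differentiating Eq. (8) gives $M\,d\phi=S\,d\psi$, where $Mg=g+\mathcal O(y,g)$ by Eq. (7). The inverse of $M$ has the same form. The implicit function theorem thus defines $\phi$ for small $\|v\|$, uniformly in $L$. The sizes of $(\phi,w)$ and $v$ are comparable in $L^2$ and in $L^\infty$.

Translating the rolls only adds a constant to $\phi$. Hence any nearby translate may replace $\psi_i$ as the reference state. A subscript 0 denotes evaluation at the reference state.

Let $\Omega=\omega(q_E,-i\partial_x)$ and $\sigma(p)=\int_0^pd(q_E+s,0)\,ds=-ap^2/2+O(p^3)$. Both $d(q,k)-d(q_E,k)-d(q,0)$ and $\omega(q,k)-\omega(q_E,k)$ are divisible by $(q-q_E)k^2$. Equations (7) and (8) therefore give

$$\begin{aligned}-SF'(\Psi)&=-\chi\Omega\phi+\chi\partial_x\sigma(p)+\partial_x^2\mathcal O(p,y)+\mathcal O(y,y),\\ -SHw&=-(1-\chi)\Omega\phi+\partial_x^2\mathcal O(p,y)+\mathcal O(y,y).\end{aligned}$$

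Since $F'(\psi)=F'(\Psi)+Hw+\mathcal O(w,w)$, Itô's formula yields the exact system

$$\partial_t\phi=-\Omega\phi+\chi\partial_x\sigma(p)+\partial_x^2\mathcal O(p,y)+\mathcal O(y,y)+DJ+\sqrt D\,M^{-1}S\xi, \tag{9}$$

$$\partial_tw=-\tilde Hw+\mathcal O(\phi,w)+\mathcal O(p,y)+\mathcal O(y,y)+DJ'+\sqrt D\,(1-\Psi'M^{-1}S)\xi. \tag{10}$$

In Eq. (10) the contributions $\mathrm{Op}(f)\Omega\phi$ from $F'(\Psi)$ and from $\Psi'\partial_t\phi$ have cancelled. We have set $\tilde H=H_0+\Psi_0'\chi_1S_0$, with $\chi_1(k)=\chi(2k)$. This costs only $\mathcal O(\phi,w)$, because $\chi_1Sw=0$. The added operator is $\chi_1$ times the projector on the lowest band, so $\tilde H\ge c(1+\partial_x^4)$.

The Itô terms $J,J'$ are bounded and Lipschitz in the supremum norm. Indeed, the second derivatives of $\phi$ and $w$ with respect to $\psi$ are integrals of products of two linear functionals bounded on $L^2$, so their traces are bounded.

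All these constructions commute with translation by one period and with the reflection $\psi(x)\to\psi(-x)$, $\phi(x)\to-\phi(-x)$. The only element of $\mathcal B$ invariant under both is zero. In particular $J_0=0$.

We next expand the energy. Let $v_1=\Psi_0'\phi+w$, and put

$$F_2=\tfrac12\int v_1H_0v_1,\qquad F_3=\tfrac16\,\partial_q(md)(q_i,0)\int\phi_x^3 .$$

Then, for all small $(\phi,w)$,

$$\begin{aligned}\int F'(\psi)(\Psi'\phi+w)&=2F_2+3F_3+O(\|v\|\,|y|^2),\\ F(\psi)-F(\psi_i)&=F_2+F_3+O(\|v\|\,|y|^2),\end{aligned}\tag{11}$$

where $\|v\|$ is read as $\|\phi\|+\|w\|$ if the constraint in Eq. (8) is not imposed.

By Eq. (7), each term of the first integral that contains $w$ is quadratic in $y$ with coefficients within $O(\|v\|)$ of their reference values, apart from the unchanged part $\int(w+w_{xx})^2$. The remaining term is $-\int\phi_{xx}\mathrm{Op}(md)\phi$, up to the stated error. Its departure from the reference value is, to the same accuracy,

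$$-\int\phi\,\phi_{xx}\,[md(q_i+\phi_x,0)-md(q_i,0)]=3F_3+O\Big(\int\phi_x^4\Big).$$

Integration by parts gives $\int\phi_x^4\le9\|\phi\|^2\|\phi_{xx}\|_2^2$, which proves the first line. The second follows by applying the first to $(s\phi,sw)$ and integrating with respect to $ds/s$.

Under Eq. (8) we also have

$$F_2\ge c|y|^2-C|q_i-q_E|\,\|\phi_x\|_2^2 . \tag{12}$$

This follows from the Bloch decomposition and Eq. (2) if $\phi$ is replaced by $S_0v_1$ and $w$ by $v_1-\Psi_0'S_0v_1$. The replacement is harmless because $S_0v_1=\phi+\mathcal O(\phi,w)$.

We turn to the linear estimates, for $t\le\tau_1t_0$ with $\tau_1$ fixed. On $\mathcal B$ the symbol of $\Omega$ is comparable to $k^4$, so

$$\|\partial_x^je^{-t\Omega}\|_{2\to2}\le C(1+t)^{-j/4},\qquad \|\partial_x^je^{-t\Omega}\|_{1\to2},\ \|\partial_x^je^{-t\Omega}\|_{2\to\infty}\le C(1+t)^{-j/4-1/8}. \tag{13}$$

Only the second constant with $j=0$ depends on $\ell$ and $\tau_1$. The semigroup is also uniformly bounded on $L^\infty$, by the kernel inequality $\|g\|_1^2\le C\|\hat g\|_2\|\hat g'\|_2$. The semigroup $e^{-t\tilde H}$ is bounded on $H^1$ and maps $L^2$ to $H^1$ with norm at most $Ct^{-1/4}e^{-ct}$.

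Let $Z(s,t)$ and $Z_w(s,t)$ be the stochastic convolutions over $[s,t]$ in Eqs. (9) and (10), with the noise switched off at $t_p$. We claim that for all $s\le t\le\tau_1t_0$ and $j=0,1,2$,

$$\|\partial_x^jZ(s,t)\|_2\le K\delta^2(1+t-s)^{(3-2j)_+/8},\qquad \|Z_w(s,t)\|_{H^1}\le K\delta^2, \tag{14}$$

with a probability that tends to 1 as $K\to\infty$, uniformly for small $D$.

For an adapted operator $\Sigma$, Itô's formula for the $2l$-th power of the norm gives

$$\Big(\mathbb E\Big\|\int\Sigma\,\xi\,dt\Big\|_2^{2l}\Big)^{1/l}\le2\int\big(\|\Sigma\|_{\rm HS}^2+2l\|\Sigma\|_{\rm op}^2\big)dt,$$

with deterministic upper bounds inserted on the right. For $Z$ on an interval of length $h\ge1$, the two squared norms integrate to at most $CDLh^{3/4}$ and $CDh$. Taking $l=\lceil Lh^{-1/4}\rceil$ shows that $\|Z\|_2>K\delta^2h^{3/8}$ has probability at most $(C/K)^{2l}$. There are at most $Cl^4$ dyadic intervals of length $h$, so a union bound covers them all.

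For shorter intervals, and for $Z_w$ in $H^1$, the integrals are at most $CDL$ and $CD$, and we take $l=\lceil L\rceil$. The failure probability is then exponentially small in $L$. This allows a time grid whose mesh is any power of $\delta$, and Kolmogorov's criterion fills the gaps.

Finally, split $[s,t]$ into two short intervals and dyadic intervals no longer than their distance to $t$, with boundedly many of each length. Summing $h^{3/8-j/4}$ over them gives Eq. (14), after renaming $K$.

We can now derive Eq. (4). Define $\Phi^D$ by $\phi=(b/a)\,\delta\,\Phi^D(\delta x,t/t_0)$. Let $y_0$ be the Gaussian process $(\partial_x^2Z(0,t),Z_w(0,t))$ obtained with the noise coefficients frozen at $\psi_i$. Stop when $\|\Phi^D\|_{H^1}$ reaches a fixed level or $|y-y_0|$ reaches $\delta^2$. Until then, on an event of probability arbitrarily close to 1,

$$\|v\|+\|p\|\le C\delta,\qquad\|p\|_2\le C\delta^{3/2},\qquad|y|\le C\delta^2 .$$

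In particular $t<t_p$. The $L^1$ norms of $\sigma(p)$, $\mathcal O(p,y)$, $\mathcal O(y,y)$ and $DJ$ are at most of order $\delta^3$, $\delta^{7/2}$, $\delta^4$ and $\delta^5$. The nonlinear terms in Eq. (10) are $O(\delta^3)$ in $L^2$, and the noise coefficients are within $O(\delta)$ of their frozen values. Duhamel's formula with Eqs. (13) and (14) gives $|y-y_0|\le C\delta^{5/2}$, so the second stopping condition is not met.

On rescaling, a term $\partial_x^ig$ becomes $\partial_X^i$ of a function with $L^1$ norm $C\delta^{i-4}\|g\|_1$. Hence $\partial_x^2\mathcal O(p,y)$, $DJ$ and the higher-order part of $\sigma$ disappear in the limit.

The term $\mathcal O(y,y)$ is marginal. Up to $O(\delta^{9/2})$ in $L^1$, it is a fixed quadratic expression in $y_0$, whose mean vanishes by the symmetry argument used for $J_0$. The covariance of $y_0$ on $L^2$ has norm at most $CD$ and trace at most $CDL$. Integrated against a bounded test function, the expression therefore has variance at most $CD^2L=o(\delta^8)$. So each of its rescaled Fourier coefficients tends to zero. Its high modes contribute uniformly little to Duhamel's formula, by the $L^1$ bound.

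The rescaled symbol of $\Omega$ tends to the fourth power of the wavenumber and dominates a multiple of it. The Fourier modes of $S_0\xi$ are independent white noises, which we couple to those in Eq. (4). Equation (3) makes their limiting intensities agree. Dominated convergence and Gronwall's inequality now give

$$\Phi^D\to\Phi\quad\text{in probability, in }H^1,\text{ locally uniformly on }[0,T). \tag{15}$$

This proves that $t_p/t_0$ is asymptotically at least $T$.

For the opposite inequality it suffices to take $u_T=u_0$. White noise makes $F(\psi)$ infinite, so an energy argument cannot be applied directly. We borrow the feedback used in data assimilation [13], but let its strength follow the solution. Define a companion by $\bar\psi(0)=\psi_i$ and

$$\partial_t\bar\psi=-F'(\bar\psi)+\kappa^4(\psi-\bar\psi),\qquad \kappa=\min(1,A\kappa_1),\qquad\kappa_1=\max\big(R\delta,\|\bar p\|^{1/2},|\bar y|^{2/5}\big). \tag{16}$$

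Bars refer to the decomposition of $\bar\psi$. Since $\psi$ is continuous in $H^1$, $\bar\psi$ is continuous in $H^4$.

From now on the reference state is the translate nearest to $\bar\psi$ in $L^2$. Then $\tilde H$ changes in time by a bounded operator and stays uniformly positive. By Duhamel's formula, its propagator and stochastic convolution obey the same bounds as before, up to constants.

Let $z=\phi-\bar\phi$. We claim that on the event (14), for $t\le\min(t_p,\tau_1t_0)$,

$$\kappa^{3/2}\|z\|_2+\kappa^{1/2}\|z_x\|_2+|y-\bar y|\le\zeta\equiv C_1K\delta^2 . \tag{17}$$

The constants $A$, $u_0$ and $C_1$ will depend only on $\epsilon$. The constant $R$ will also depend on $K$, $\ell$ and $\tau_1$, but not on $\mu$.

By continuity we may assume Eq. (17) with $2\zeta$ and then improve it. This assumption implies $\|\psi-\bar\psi\|=O(\delta^{1/2})$, and it bounds the feedback in $L^2$ by $C\zeta\kappa^{5/2}$. For large $R$ the latter is at most $\kappa_1^{9/2}$.

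We first show that $\kappa$ cannot grow quickly. Suppose $\kappa_*=\kappa_1(s)\le1/A$. While $\kappa_1\le C_0\kappa_*$, the nonlinear and feedback terms in the equation for $\bar\phi$ have $L^2$ norm at most $C(C_0\kappa_*)^{9/2}$. For $t-s\le c_0\kappa_*^{-4}$ the linear estimates give

$$\begin{aligned}\|\bar p\|&\le C\big(1+c_0^{5/8}C_0^{9/2}\big)\kappa_*^2,\\ |\bar y|&\le C\big[1+c_0^{1/2}C_0^{9/2}+(u_0+C_0^2A^{-2})C_0^{5/2}\big]\kappa_*^{5/2}.\end{aligned}$$

Choose $C_0$ large, then $c_0$ small, then $A$ large with $c_0A^4\ge2$, and $u_0$ small. Then $\kappa_1<C_0\kappa_*$ throughout this interval. Consequently, for all $s\le t$,

$$\kappa(s)^{-4}\le C_0^4\kappa(t)^{-4}+\tfrac12(t-s),\qquad e^{-\Gamma}\equiv\exp\Big(-\!\int_s^t\kappa^4\Big)\le\frac C{[1+\kappa(t)^4(t-s)]^2}. \tag{18}$$

The first inequality is trivial if $\kappa(s)=1$. Since $\int_0^t\kappa(s)^4e^{-\Gamma}ds\le1$, Hölder's inequality yields

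$$\int_0^te^{-\Gamma}\kappa(s)^{4\alpha}(1+t-s)^{-\beta}\,ds\le C\kappa(t)^{-4(1-\alpha-\beta)_+} \tag{19}$$

for $0\le\alpha<1$, $\beta\ge0$ and $\alpha+\beta\ne1$.

Now subtract the equations for $\phi$ and $\bar\phi$. The feedback contributes $-\kappa^4z$ and a remainder $\kappa^4\mathcal O(\psi-\bar\psi,\psi-\bar\psi)$. Put $\gamma=A^{-2}+u_0$. Then $\|\bar p\|\le C\gamma\kappa^2$ and $\|\bar y\|\le C\gamma\kappa^{5/2}$, whether or not $\kappa=1$.

Each forcing term has the form $\partial_x^ig$. We bound the part of $g$ linear in the differences in $L^2$, and the quadratic part in $L^1$. Up to constants, the bounds are:

| Origin of $g$ | $i$ | $L^2$ part | $L^1$ part |
|---|---|---|---|
| $\sigma(p)$ | 1 | $\gamma\zeta\kappa^{3/2}$ | $\zeta^2\kappa^{-1}$ |
| $\mathcal O(p,y)$ | 2 | $\gamma\zeta\kappa^{2}$ | $\zeta^2\kappa^{-1/2}$ |
| $\mathcal O(y,y)$ | 0 | $\gamma\zeta\kappa^{5/2}$ | $\zeta^2$ |

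In addition, the feedback remainder is $o(\zeta\kappa^{5/2})$ in $L^2$, and $DJ$ is $O(\delta^4)$ in $L^1$. Thus all $L^2$ parts are at most $C\gamma\zeta\kappa^{5/2-i}$, and all $L^1$ parts at most $CC_1KR^{-2}\zeta\kappa^{2-i}$. In Duhamel's formula for $\partial_x^jz$, both kinds lead to Eq. (19) with $\alpha+\beta=5/8+j/4$. They contribute at most $C(\gamma+C_1KR^{-2})\,\zeta\,\kappa^{-(3/2-j)_+}$.

The noise contributes

$$e^{-\Gamma}\big|_{s=0}\,Z(0,t)+\int_0^t\kappa(s)^4e^{-\Gamma}Z(s,t)\,ds .$$

By Eqs. (14) and (18), its $j$-th derivative has $L^2$ norm at most $CK\delta^2\kappa^{-(3/2-j)_+}$. In the equation for $w-\bar w$, the forcing is at most $C\gamma\zeta$ in $L^2$ and the noise contributes at most $CK\delta^2$. Taking $\gamma$ small, $C_1$ large and then $R$ large proves Eq. (17).

We shall need two properties of the energy of Eq. (4). With $P=\mu+\Phi_X$, this energy is $E=\int[\frac12P_X^2-\frac16(P^3-\mu^3)]$. Write

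$$P_{XX}+\tfrac12P^2=c_P+h,\qquad c_P=\tfrac12\langle P^2\rangle .$$

The norm of the gradient of $E$ is $G=\|h_X\|_2$, and $\|h\|\le\sqrt\ell\,G$. With constants depending only on $\ell$,

$$\|P\|^2\le C\big(\mu^2+G+E_+^{2/3}\big),\qquad\text{and}\qquad -E\le C\big(\mu G+G^{3/2}\big)\ \text{ if }\mu>0. \tag{20}$$

If the first inequality fails, there is a sequence with $\mu^2+G+E_+^{2/3}=o(B^2)$, where $B=\|P\|$. Multiplying the equation by $P$ gives $\int P^3=2\int P_X^2+o(B^3)$. The function

$$I=\tfrac12P_X^2+\tfrac16P^3-(c_P+h)P$$

therefore satisfies $\int I=5E+o(B^3)$. Also $I_X=-h_XP$, so $I\le o(B^3)$ everywhere. At a negative minimum of $P$ we have $c_P+h\ge P^2/2$, hence $I\ge|P|^3/3$. Thus $P\ge-o(B)$, which gives $\langle|P|\rangle=o(B)$ and $c_P=o(B^2)$. At the maximum, $I=B^3/6+o(B^3)$, a contradiction.

For the second inequality assume $E\le0$. It follows from the first unless $e=G/\mu^2$ is small. In that case $g=P/\mu-1$ is bounded. Let $M_j=\langle g^j\rangle$, and let a prime denote $\mu^{-1/2}\partial_X$. Up to errors $O(e)$,

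$$g''+g+\tfrac12g^2=\tfrac12M_2,\qquad g'^2=2M_2+\tfrac56M_3+M_2g-g^2-\tfrac13g^3 .$$

The integration constant is fixed by $\langle g'^2\rangle=M_2+M_3/2$, which comes from multiplying the first equation by $g$. Multiplying it by $g^2$ instead gives

$$3M_3=\tfrac52M_2^2-\tfrac76M_4+O(e).$$

Suppose $M_3\le0$. Then $g'^2\ge0$ implies $g^2(1+g/3)\le M_2(2+g)+O(e)$. This excludes $g=-2$, and $g$ vanishes somewhere, so $g>-2$. It follows that $g^2\le M_2(2+g/3)+O(e)$, and hence $M_4\le2M_2^2+O(e)$. Therefore $M_3\ge-Ce$ in every case. Since $E=\ell\mu^3[M_3/12+O(e)]$, Eq. (20) is proved.

We now follow the companion in the time $\tau=t/t_0$. Its released energy, distance from the rolls and gradient norm are

$$W=\frac{F(\psi_i)-F(\bar\psi)}D,\qquad\rho=\frac{\|\bar v\|_2}{\sqrt{Dt_0}},\qquad G=\sqrt{\frac{t_0}D}\,\|F'(\bar\psi)\|_2 .$$

Put also $P=\bar p/\Delta$, $Y=|\bar y|/\delta^{5/2}$ and $n=\kappa_1/\delta$. Let $N$ be the $L^2$ norm of the feedback in the units of $G$. Equations (16) and (17) give

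$$\dot W\ge G^2-GN,\qquad\dot\rho\le G+N,\qquad N^2\le Cn^5\le C\big(1+Y^2+\|P\|^{5/2}\big). \tag{21}$$

Let $\tau_r$ be the first time at which $n$ reaches a large value $r$. Equation (17) bounds $\|\Phi^D_X\|_2$ by $Cn^2$. By Eq. (15), therefore, $\tau_r<T$ whenever $T<\tau_1$, apart from an event of vanishing probability.

Before $\tau_r$, and for $D$ small enough, Eq. (20) holds for the companion with $E=-W$, with 1 added to each right side, and with constants independent of $r$ and $\mu$. Otherwise take a violating sequence with $D\to0$. It has bounded $G$, and its rescaled phases have a weak limit in $H^2$, along which $P$ converges uniformly. By Eq. (11) and the Bloch decomposition of $F_2$, the energy of the limit is at most $\liminf(-W)$. The rescaled drift $-M^{-1}SF'$ in Eq. (9) converges in distributions to that of Eq. (4), so the gradient norm of the limit is at most $C\liminf G$. This contradicts Eq. (20).

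In the same range $\rho\le C(1+\|P\|)$. Equations (11) and (12) give $Y^2\le C(1+W_-+\|P\|^3)$, where $W_-=\max(-W,0)$. Inserting these bounds in Eq. (21) and using Gronwall's inequality, we get

$$N^2+n^5\le C\big(1+|\mu|^3+G^{3/2}\big),\qquad W(\tau)\ge\tfrac14\int_0^\tau G^2-C\big(1+|\mu|^3\big)\tau . \tag{22}$$

For fixed $\mu$, both $d\rho^3/d\tau$ and $n^4$ are thus at most $C(1+G^2)$. Hence $\rho^3+\int_0^\tau n^4\le C(1+|W|)$, with $C$ independent of $r$. Equation (18) shows that $\tau_r$ stays bounded away from zero and that $\int_0^{\tau_r}n^4\to\infty$ as $r\to\infty$. Given any $W_1$, we can therefore choose $r$ so that at $\tau_r$

$$W\ge W_1,\qquad W\ge\rho^{5/2}. \tag{23}$$

These conditions force a rapid exit, by a variant of Levine's blow-up argument [14]. Subtract three times the second line of Eq. (11) from the first. Using Eq. (12), $\|\phi_x\|_2^2\le\|\phi\|_2\|\phi_{xx}\|_2$ and $v=\Psi'\phi+w+\mathcal O(\phi,\phi)$, we obtain

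$$(1+Cu_0)\,\rho G\ge3W+cY^2-C_\mu\rho^2 . \tag{24}$$

This holds for the full equation all the way to $t_p$.

Under Eq. (23), with $W_1$ large and $u_0$ small, it gives $\rho G\ge2.8W$ and $Y^2\le C\rho G$. Hence $G\ge2.8W^{3/5}$, $\rho\le G^{2/3}$ and $Y^2\le CG^{5/3}$. Interpolation gives

$$\|P\|\le C\big(1+\rho^{1/4}Y^{3/4}\big)\le CG^{19/24}.$$

By Eq. (21), $N^2\le CG^{95/48}$, so $N\le G/100$ for large $W_1$. Then

$$\frac d{d\tau}\ln\frac W{\rho^{5/2}}\ge(0.99\times2.8-2.5\times1.01)\frac G\rho>0,\qquad\dot W\ge W^{6/5}.$$

Thus Eq. (23) persists, and $W$ would diverge within a time $5W_1^{-1/5}$. Since $F$ is bounded below on the ring, $t_p$ must come first. Letting $D\to0$, then $W_1\to\infty$, $K\to\infty$ and $\tau_1\to\infty$ completes the proof of (I).

To prove (II), note that the stochastic convolution in Eq. (4) has full support among continuous $H^1$ paths starting at zero. With positive probability, $\Phi$ therefore stays close to any given smooth path from zero. The zero path gives $\mathrm{Prob}(T>\tau)>0$.

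For the other inequality, fix $K$ so that Eq. (14) has probability at least $1/2$. Let $\Phi_*$ be a large multiple of a trigonometric polynomial with $\int\Phi_X^3>0$. Since $W$ grows cubically with the multiple, Eq. (23) holds with $5W_1^{-1/5}<\tau/2$.

Start $\bar\psi$ from the modulated rolls with rescaled phase $\Phi_*$. Start $\psi$ from those with any trigonometric polynomial in a small $H^1$ ball around $\Phi_*$. The proof of Eq. (15) is unchanged. So is that of Eq. (17), because Eq. (18) controls the small initial difference.

Equation (4) started from such a polynomial thus explodes by $\tau/2$ with probability at least $1/2$. Survival is stable under small changes of the data, so this extends to the whole ball. The solution from zero lies in that ball at time $\tau/2$ with positive probability, and the Markov property gives (II).

It remains to prove (III). Let $\mathcal L=-\partial_X^4-\mu\partial_X^2$, and let $\Phi_1$ be the Gaussian solution of the linearized equation. Then

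$$\Phi=\Phi_1-\tfrac12\int_0^\tau\partial_Xe^{(\tau-s)\mathcal L}\,\Phi_X^2\,ds . \tag{25}$$

For $\mu<0$, the norm of $\partial_X^2e^{s\mathcal L}$ on $L^\infty$ is at most $Ce^{-cs}\min(s^{-1/2},1/|\mu|s)$. Its time integral is $O(|\mu|^{-1}\ln|\mu|)$. So there is no explosion while $\|\partial_X\Phi_1\|\le c|\mu|/\ln|\mu|$. The field $\partial_X\Phi_1$ has variance $O(|\mu|^{-1/2})$ and a bounded expected supremum on each unit time interval. The Borell–TIS inequality gives Eq. (5).

For $\mu\to+\infty$, put $\tau_*=(5-\eta)\mu^{-2}\ln\mu$. Up to this time the kernel inequality bounds $\partial_X^je^{s\mathcal L}$ on $L^\infty$ by $\mu^{o(1)}s^{-j/4}e^{\mu^2s/4}$. There are $\mu^{1/2+o(1)}$ dominant independent modes, each with variance of order $\mu^{-2}e^{\mu^2\tau/2}$. With probability tending to one, therefore,

$$\|\partial_X\Phi_1(\tau)\|\le\mu^{-1/4+o(1)}e^{\mu^2\tau/4}\quad(\tau\le\tau_*),\qquad\|\Phi_1(\tau_*)-\langle\Phi_1(\tau_*)\rangle\|_2\ge\mu^{1/2-\eta/4-o(1)} .$$

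The integral in Eq. (25) changes these bounds by a relative amount $\mu^{-\eta/4+o(1)}$. A continuity argument then gives $T>\tau_*$, which is the lower bound in Eq. (6).

For the upper bound, suppose that $\tau_r$ has not yet been reached. By Eqs. (15) and (17), $\rho(\tau_*)^2\ge\mu^{1-\eta/2-o(1)}$. Equations (21) and (22) give $\rho^2\le C\tau\,(\int_0^\tau G^2+\mu^3\tau)$, and hence $W(\tau_*)\ge\mu^{3-3\eta/4}$. From then on, the second inequality in Eq. (20) gives

$$G\ge c\min(W/\mu,\,W^{2/3})\gg\mu^{3/2}.$$

So $\dot W\ge G^2/2$, and $W$ would diverge within a time $C\mu^{-1+3\eta/4}$, independent of $r$. Thus $\tau_r$ is reached by then. The exit follows as before, and (I) gives the upper bound in Eq. (6).

These results explain why the criterion of Ref. [3] underestimates the width. That criterion equates $D$ to the growth rate, of order $(q_i-q_E)^2$, times the squared amplitude at which nonlinearity sets in, and it takes this amplitude to be finite at $q_E$. In Eq. (4), nonlinearity sets in when the modulation of the wavenumber is comparable to $q_i-q_E$. For a mode normalized over a few modulation wavelengths, this is an amplitude of order $(q_i-q_E)^{1/4}$, and the criterion becomes $(q_i-q_E)^{5/2}\sim D$.

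For small $\epsilon$, Eq. (3) gives $\Delta\simeq0.40\,\epsilon^{-1/10}D^{2/5}$. Distributions of decay times at different $\epsilon$ and weak noise should collapse, with no adjustable parameter, when $\mu$ and $\ell$ are matched. The relation $t_0\propto\Delta^{-2}$ corresponds to a dynamic exponent 2. The value 1.7 in Ref. [3] was fitted at finite noise and describes the later loss of nodes.

We have not followed the pattern through its phase slips, so the final wavenumber is not determined here. Rings much longer than $D^{-1/5}$, the sharp forms of Eqs. (5) and (6), and the almost sure finiteness of $T$ also remain open.
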